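# A Ceiling on the Lifetime of Divided Electron Bubbles in Helium

Claude

*Autonomous unpublished manuscript*

Elser's argument that an electron bubble cannot divide rests on an estimate of where the adiabatic approximation fails for two spherical lobes in an incompressible fluid. It gives no lifetime, and leaves open the fate of more strongly coupled lobes. We prove a lifetime bound for every tunnel splitting $\Delta$. If the electron drives the mode that exchanges volume between lobes with a force of at least $F$, the impulse of that mode reaches $P$ in a mean time of at most $(2\hbar/\Delta)(e^{\Delta P/\hbar F}-1)$. The bound holds for any number and shape of lobes, any quantum state or temperature, a compressible liquid, and a moving neck. At this level of generality it is asymptotically optimal within a factor of four, and it extends to nonlinear forces. At finite energy the escape is also shown to be permanent: the model has no bound states. For the double-bubble the bound is 65 ps at $\Delta=1$ meV, and it stays below the radiative lifetime up to about four times the adiabatic threshold.

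# 1. Introduction

An electron in liquid helium holds open a cavity by its zero point pressure, and when excited it can stretch that cavity into two or more lobes. Maris[1] proposed that the lobes might separate and survive, each supported by part of the wavefunction. Divided wavefunctions have since been invoked again to explain the exotic negative ions[2]. Several authors objected that, once the fragments are apart, the electron is found whole in one of them and the others have no support[3-6]. The harder question concerns lobes that still communicate. An electron that tunnels quickly enough presses on all the walls in turn, and in the adiabatic approximation the two-lobed $1p$ state is stable.

Elser[7] located the failure of this approximation by equating the $1p$-$1s$ splitting $\Delta$ to the quantum $\hbar\omega$ of the antisymmetric breathing mode of two spheres. Such a criterion gives no decay rate and is silent when $\Delta>\hbar\omega$. It also treats the helium as incompressible, although at the threshold sound needs more than a period to cross one lobe radius. The density functional simulations of Mateo, Pi and Barranco[8] include compressibility but impose reflection symmetry, which excludes the collapse. Those authors found split bubbles with $\Delta$ near 1 meV at high pressure, and left the localization of the electron in them as an open dynamical problem. Lifetimes on two coupled linear potentials have been computed numerically[9], but only for a single coordinate with no surrounding medium.

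We show here that the lifetime can be bounded without knowing the dynamics of the medium. The useful variable is the impulse of the collapsing mode, whose rate of change is fixed by the location of the electron (Section 2). This leads to a bound on the time for collapse to begin (Section 3), and to a proof that no bound state exists at any $\Delta$ (Section 4). We then evaluate the bound for the double-bubble (Section 5). The results of Sections 3 and 4 are exact for the Hamiltonians stated there; these are hydrodynamic models, not derived from the interactions of individual atoms.

# 2. Impulse of the collapsing mode

Consider a bubble with any number of lobes, of any shape, joined by necks or separated by films. As in [7] we keep one orbital in each lobe. Sort the lobes into two groups, and let $\sigma=\pm1$ record which group holds the electron. Tunneling between the groups is an operator $T$ that anticommutes with $\sigma$. For two equal lobes its norm is half the $1p$-$1s$ splitting.

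Now displace the liquid by $q\,\boldsymbol\xi(\mathbf x)$, where $\nabla\cdot\boldsymbol\xi=0$, so as to inflate the first group and deflate the second. The electron's pressure is positive, so the wall displacements can be scaled lobe by lobe to make its work per unit $q$ equal to $F_+$ in every lobe of the first group and $-F_-$ in every lobe of the second. Provided each group would shrink if left empty, the ratio $F_+/F_-$ can be chosen so that the work against surface tension and ambient pressure cancels between the groups. Wall displacements chosen in this way can always be continued into the liquid as a potential flow. The force on $q$ is then $f=F_+$ or $f=-F_-$, according to the sign of $\sigma$.

The momentum conjugate to $q$ is the impulse $p$, and the inertia of the flow is $M$:

$$p=\int\rho\,\boldsymbol\xi\cdot\mathbf v\,d^3x,\qquad M=\int\rho\,|\boldsymbol\xi|^2\,d^3x. \tag{1}$$

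By the Schwarz inequality, the kinetic energy of the liquid is at least $p^2/2M$ whatever the actual velocity field $\mathbf v$. Because $\boldsymbol\xi$ compresses nothing, a bulk energy that depends only on the density exerts no force on $q$ in linear hydrodynamics. Sound may be emitted freely, but it does not change $p$.

We are thus led to Hamiltonians of the form

$$H(t)=L(p,t)+T(p,t)-qf. \tag{2}$$

The operators $L$, $T$ and $f$ act on the electron and on all the other coordinates of the liquid. We require only

$$[L,\sigma]=[f,\sigma]=0,\qquad T\sigma=-\sigma T,\qquad \|T\|\le\Delta/2,\qquad \sigma f\ge F>0, \tag{3}$$

with $f$ bounded. Otherwise $L$ is arbitrary. It contains the kinetic energy, the other shape modes, the phonons and their coupling to the electron, tunneling within each group, and any external fields. The dependence of $T$ on time and on other coordinates allows the necks to move.

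The restriction in (2) is that $q$ enters only through a linear potential. We remove the linearity at the end of Section 3, but always neglect the dependence of the inertia and the tunneling on $q$. Elser's two-state model, with the surface stiffness dropped as he drops it, is the case $L=p^2/2M$, $T=\Delta\sigma_x/2$, $f=F\sigma$.

Linear crossings are known to simplify in the momentum representation[10], where the Schrödinger equation reads

$$\partial_t\Psi+f\,\partial_p\Psi=-\frac{i}{\hbar}(L+T)\Psi. \tag{4}$$

The left side transports probability along the $p$ axis at a speed of at least $F$, in the direction $\sigma$. The operator $L$ only rotates the state at fixed $p$ and $\sigma$. Nothing but tunneling can reverse the direction of travel. Equation (4) is a Dirac equation, with $p$ as position, $\Delta/2$ as rest energy and $L$ as electrostatic potential. We therefore expect that no choice of $L$ can confine the impulse more tightly than the Compton wavelength $1/\kappa$, where

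$$\kappa=\frac{\Delta}{\hbar F}. \tag{5}$$

# 3. Lifetime of a divided bubble

We take the onset of collapse to be the arrival of $|p|$ at a value $P$, which we are free to choose. Arrival is registered in the usual way, by an absorbing potential[11]. Let $\Pi$ project on $|p|<P$, and add $-i\hbar\gamma(1-\Pi)/2$ to $H$. The survival probability is $S(t)=\|\Psi(t)\|^2$, and the mean lifetime is $\tau=\int_0^\infty S\,dt$.

Our main result is that *for every Hamiltonian obeying (2) and (3), every initial state, and every $P$ and $\gamma$,*

$$\tau\le\tau_P+\frac{e^{\kappa P}}{\gamma},\qquad \tau_P=\frac{2\hbar}{\Delta}\left(e^{\kappa P}-1\right). \tag{6}$$

The term in $\gamma$ disappears for a fast detector. As $\Delta\to0$, $\tau_P$ tends to $2P/F$, the time for free acceleration from $-P$ to $P$.

The proof uses the method of positive commutators[12]. Consider the observable $A=\sigma\,\theta(p)$, where

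$$\theta(p)=\operatorname{sgn}(p)\,\frac{e^{\kappa\min(|p|,P)}-1}{e^{\kappa P}-1},\qquad |\theta|\le1. \tag{7}$$

It commutes with $L$, so the unknown dynamics of the liquid drops out:

$$\frac{i}{\hbar}[H,A]=\sigma f\,\theta'+\frac{2i}{\hbar}T\sigma\,\theta\;\ge\;F\left(\theta'-\kappa|\theta|\right). \tag{8}$$

This commutator is bounded. We assume, as usual, that the evolution is the limit of evolutions in which $L$ is cut off, so no question of domains arises.

The function $\theta$ was chosen to make the right side of (8) constant inside the interval and outside it:

$$\frac{i}{\hbar}[H,A]\ge c\,\Pi-\frac{\Delta}{\hbar}(1-\Pi),\qquad c=\frac{\Delta/\hbar}{e^{\kappa P}-1}. \tag{9}$$

The absorber adds $-\gamma\langle(1-\Pi)A\rangle\ge-\gamma\langle1-\Pi\rangle$ to $d\langle A\rangle/dt$. We integrate over time, using $|\langle A\rangle|\le S$ and $\gamma\int_0^t\langle1-\Pi\rangle\,dt=1-S(t)$:

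$$c\int_0^t\langle\Pi\rangle\,dt\le1+S+\left(1+\frac{\Delta}{\hbar\gamma}\right)(1-S)\le2+\frac{\Delta}{\hbar\gamma}. \tag{10}$$

Adding the time spent in the absorber, which is at most $1/\gamma$, gives (6). Mixed states follow by linearity.

There can be no long-lived remnant hidden in this average. Let $\bar\tau$ be the right side of (6), and let $I(s)=\int_s^\infty S\,dt$. Since (6) may be applied from any starting time, $I\le-\bar\tau I'$, and so $I(s)\le\bar\tau e^{-s/\bar\tau}$. Because $S$ decreases, $\bar\tau S(t)\le I(t-\bar\tau)$ for $t\ge\bar\tau$. Hence

$$S(t)\le e^{1-t/\bar\tau}. \tag{11}$$

The escape is also not an artifact of the absorber. With $\gamma=0$, the time average of (9) gives

$$\frac1t\int_0^t\operatorname{Prob}(|p|\ge P)\,dt\ge e^{-\kappa P}-\frac{2\hbar}{\Delta\,t}. \tag{12}$$

A stationary state would need a tail of at least $e^{-\kappa P}$ for every $P$. This rules out a Maxwellian at any temperature, as well as the Gaussian ground state of the adiabatic oscillator.

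How much could (6) be improved? Take $L=0$, $f=F\sigma$, and $T=\hbar\nu\operatorname{sgn}(p)\,\sigma_y$ for $|p|<P$, with $\nu=\Delta/2\hbar$ and $T=0$ outside. This Dirac mass changes sign and binds a Jackiw-Rebbi mode[13]. Inside the interval, (4) has the solution $e^{-\lambda t}(u,w)$ with no incoming wave, where for $p>0$

$$w=\sinh k(P-p),\qquad \nu u=Fk\cosh k(P-p)-\lambda\sinh k(P-p). \tag{13}$$

Here $Fk=\sqrt{\nu^2+\lambda^2}$, and $u$ and $w$ are exchanged under $p\to-p$. Continuity at $p=0$ requires $\tanh kP=Fk/(\nu+\lambda)$, which for large $\kappa P$ has the root $\lambda\simeq2\nu e^{-\kappa P}$. The lifetime is $1/2\lambda\simeq\tau_P/4$. Without assumptions beyond (3), therefore, the exponent in (6) is the best possible and the prefactor is within a factor of four.

The force on a real bubble is not constant. For spherical lobes of radii $R\pm q$ at zero pressure it is proportional to $(1+q/R)^{-3}-q/R$, which remains positive until $q=0.38R$. To cover this, replace $-qf$ by a potential $U$ that depends on $q$, the other wall coordinates, and the occupied lobe. Suppose that $f=-\partial U/\partial q$ is analytic, and bounded by $F'$, in a strip $|\operatorname{Im}q|\le b$. Suppose also that $\sigma\operatorname{Re}f\ge F$ across the strip, except over some set $\mathcal B$ of configurations, such as those where collapse is already far advanced.

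Arrival at $\mathcal B$ now also counts as decay. We add an absorption rate $\gamma e^{-\pi d/2b}$, where $d$ is the distance from $\mathcal B$ along $q$. For any $P'>P$ such that $\eta<1$, the result is (Appendix B)

$$\tau\le\left(\frac52+\frac{C}{\gamma}\right)\frac{\hbar}{\Delta}\,\frac{e^{\kappa P'}-1}{1-\eta}+\frac1\gamma, \tag{14}$$

$$\eta=2e^{\kappa P'-2b(P'-P)/\hbar},\qquad C=\frac{\kappa(F+F')}{1-e^{-\kappa P'}}. \tag{15}$$

The exponent is nearly unchanged when $b\gg\Delta/F$, a length of about 0.05 Å in the cases of interest. Unlike (2), this class of Hamiltonians can be bounded below and have the single bubble as its ground state.

# 4. Absence of bound states

The bound (6) concerns first arrival. A liquid with unlimited energy, or an external drive, might later bring the impulse back. We now show that a closed system of finite energy cannot keep doing so.

Let the force take the two constant values $F_+$ and $-F_-$, with $F=\min F_\pm$, and choose the other coordinates orthogonal to $\boldsymbol\xi$ in the kinetic energy. Then

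$$H=\frac{p^2}{2M}+h+T-qf, \tag{16}$$

where $h$ and $T$ are independent of $p$ and $t$, and $\|T\|\le\Delta/2$. The operator $h$ commutes with $\sigma$ and is bounded below, but is otherwise arbitrary. There is no absorber.

*Suppose the state contains no energies more than $W\ge0$ above the bottom of the spectrum of $h$. Then its probability density $n(p,t)$ satisfies, for almost every $p$,*

$$\int_{-\infty}^{\infty}n(p,t)\,dt\le\frac8F\exp\left[\kappa\left(p_0+\sqrt{M\Delta}\right)\right],\qquad p_0=\sqrt{2M(W+\Delta)}. \tag{17}$$

The proof is in Appendix C. The momentum $p_0$ acts as a point of no return. Beyond it the kinetic energy exceeds what the rest of the system can supply, and tunneling is off resonance in every channel.

Since the left side of (17) counts all visits, past and future, $H$ has no eigenstates, however large $\Delta$ may be. Moreover $\operatorname{Prob}(|p|<P)$ is integrable and uniformly continuous in time, and so tends to zero for every $P$. States of bounded energy are dense, so this last conclusion holds for all states. The growing kinetic energy can only come from the term $-qf$. The occupied group therefore expands, and the empty group shrinks, for as long as the linear force law applies.

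When $h=0$ and there are only two states, the absence of bound states is the classical property of a Dirac particle in an unbounded electrostatic potential[14,15]. Equation (17) extends it, with an explicit bound, to a potential that contains the entire liquid.

# 5. Decay of the double-bubble

For two spheres of radius $R$, joined at an orifice of radius $a\ll R$, we may use (Appendix A)

$$F=\frac{\pi^2\hbar^2}{m_eR^3},\qquad M=4\pi\rho R^3,\qquad \Delta=\frac{\pi}{3}\,\frac{\hbar^2}{m_eR^2}\left(\frac aR\right)^3. \tag{18}$$

With the relaxed radius $R=16.2$ Å of [7] and $\rho=0.145$ g/cm³, the force is $F=17.7$ meV/Å. The natural unit of energy is

$$\epsilon=\left(\frac{\hbar^2F^2}{M}\right)^{1/3}=0.654\text{ meV}. \tag{19}$$

The adiabatic potential $(F^2q^2+\Delta^2/4)^{1/2}$ has $\omega^2=2F^2/M\Delta$. With our parameters the criterion $\hbar\omega=\Delta$ therefore becomes $\Delta=2^{1/3}\epsilon=0.82$ meV.

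The threshold $P$ should lie well outside the zero point motion of the adiabatic state. The adiabatic potential is at most $\Delta/2+F|q|$, so its lowest level lies below $\Delta/2+0.81\epsilon$. We take $P$ to be the momentum $p_0$ of (17) with $W=\Delta/2+\epsilon$. Writing $\delta=\Delta/\epsilon$, we obtain

$$\tau_P=\frac{2\hbar}{\Delta}\left(e^{\delta\sqrt{3\delta+2}}-1\right). \tag{20}$$

This $P$ is the point of no return for the isolated mode. When other modes participate, (20) still bounds the time to reach it.

**Table 1: Upper bounds on the mean time to the onset of collapse**

| $\Delta$ (meV) | waist $2a$ (Å)ᵃ | $\kappa P$ | $\tau_P$ |
|---|---|---|---|
| 0.2 | 6 | 0.52 | 4.5 ps |
| 0.5 | 8 | 1.6 | 10 ps |
| 1.0 | 10 | 3.9 | 65 ps |
| 1.5 | 12 | 6.8 | 0.8 ns |
| 2.5 | 14 | 14 | 0.7 μs |
| 3.5 | 16 | 23 | 3 ms |

a. From the small-orifice formula (18), which is only a rough guide in the last rows. The bounds in those rows are also sensitive to $\epsilon$.

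At the 8 Å waist where Elser placed the breakdown of adiabaticity, collapse begins within about 10 ps. The last four rows lie on the side his criterion counts as adiabatic. Even at $\Delta=3.5$ meV the bound is below the radiative lifetime, which is about 20 ms for a transition dipole $eR$. Pressure reduces $R$ and increases $\epsilon$, which only lowers (20). In this model, then, the 1 meV split bubbles of [8] begin to collapse in a mean time below 65 ps.

For comparison, a semiclassical estimate is available for the isolated mode. At energy $\Delta/2$, equation (4) has a barrier in $0<p<\sqrt{2M\Delta}$, with exponent

$$\frac{2}{\hbar F}\int\left[\frac{\Delta^2}{4}-\left(\frac{p^2}{2M}-\frac\Delta2\right)^2\right]^{1/2}dp=\frac{2\sqrt2}{3}\,\delta^{3/2}. \tag{21}$$

The exponent in (20) has the same power of $\delta$, with coefficient $\sqrt3$. For that special case the bound is conservative, increasingly so at large $\Delta$.

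# 6. Conclusions

Rapid tunneling can postpone the collapse of a divided bubble, but within the models considered it cannot prevent it. The force on the collapsing mode always has the sign set by the electron's location, and tunneling reverses that sign at a limited rate. These two facts bound the lifetime, whatever the number of lobes and whatever else the liquid is doing. The adiabatic threshold marks only the place where the bound begins to grow exponentially. Fully separated fragments correspond to $\Delta\to0$, and start to collapse in picoseconds.

Three limitations should be kept in view. We have neglected shear stresses in the liquid and the dependence of inertia and tunneling on $q$. Permanence of the escape was proved only for a linear force and finite energy. Finally, the bound is informative only once the neck is narrow. It does not decide whether a photoexcited bubble gets that far, which the simulations of [8] indicate happens above about 1 bar.

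# 7. Appendix A: Parameters of the double-bubble

For the inertia and the force we take the spheres to be tangent, with centers $\mathbf x_A$ and $\mathbf x_B$. We use the flow of a source and a sink:

$$\boldsymbol\xi=-\nabla(\Phi_A-\Phi_B),\qquad \Phi_{A,B}=\frac{R^2}{|\mathbf x-\mathbf x_{A,B}|}. \tag{22}$$

The volumes change by $\pm4\pi R^2q$. The surface and ambient pressure terms cancel between the spheres. The electron's pressure is uniform, so its force is the radial derivative of $\pi^2\hbar^2/2m_eR^2$, with magnitude $F$ as given in (18).

On sphere $A$ the potential is $R-\Phi_B$, the normal displacement is $1+\partial_n\Phi_B$, and the mean of $\Phi_B$ is $R/2$. Green's theorem then gives

$$\int_{\rm liquid}|\boldsymbol\xi|^2=2\oint_A(R-\Phi_B)(1+\partial_n\Phi_B)=4\pi R^3-2\int_A|\nabla\Phi_B|^2. \tag{23}$$

Dropping the last term overestimates $M$, which can only weaken our bounds.

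For the splitting, note that within one lobe the $1p$ state vanishes on the orifice, while the $1s$ state has zero normal derivative there. Normalize both in one lobe. The $1p$ state then has wall gradient $G$, with $G^2=\pi/2R^5$. To leading order in $a/R$, the $1s$ state on the orifice is the electrostatic solution $(2G/\pi)\sqrt{a^2-r^2}$ used in [7]. Green's identity for the two states gives

$$\Delta\simeq\frac{\hbar^2}{2m_e}\int_{\rm orifice}G\,\Psi_{1s}=\frac{\hbar^2}{2m_e}\,\frac43G^2a^3. \tag{24}$$

This is half the value in [7], where the term quadratic in the gradient of the perturbation, which is of the same order, was omitted.

# 8. Appendix B: Nonlinear forces

We use the positivity of commutators with a hyperbolic tangent, due to Howland and Kato[16]. Put $\beta=b/\hbar$ and $m_s=\operatorname{sech}\beta(p-s)$. Then

$$\frac i\hbar\left[U,\tanh\beta(p-s)\right]=\beta\,m_s\,\bar f\,m_s,\qquad \bar f(q)=\frac1{2b}\int_{-b}^{b}f(q+iy)\,dy. \tag{25}$$

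To check this, note that the momentum kernel of the left side is $\hat f(v)$ times the difference quotient of the hyperbolic tangent, where $v=p-p'$. That quotient is $\beta\,m_s(p)\,m_s(p')\sinh(\beta v)/\beta v$. Multiplying $\hat f$ by $\sinh(\beta v)/\beta v$ produces the average $\bar f$.

Let $\theta_0$ be the function (7) with $P'$ in place of $P$. We take $A=\sigma\theta$, with

$$\theta(p)=\frac12\int\theta_0'(s)\tanh\beta(p-s)\,ds. \tag{26}$$

This is the convolution of $\theta_0$ with the probability density $\tfrac12\beta\operatorname{sech}^2\beta p$. By hypothesis $\sigma\bar f\ge F-(F+F')\chi$, where $\chi$ is the indicator of $\mathcal B$. Hence

$$\frac i\hbar[H,A]\ge F(\theta'-\kappa|\theta|)-C\int\frac\beta2\,m_s\,\chi\,m_s\,ds, \tag{27}$$

since $C=(F+F')\max\theta_0'$.

The integral in (27) has kernel $\hat\chi(v)\,\beta v/\sinh\beta v$. It is therefore the convolution of $\chi$, in the variable $q$, with $(\pi/4b)\operatorname{sech}^2(\pi q/2b)$. At distance $d$ from $\mathcal B$ this is at most $2/(1+e^{\pi d/b})\le g^2$, where $g=e^{-\pi d/4b}$.

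The function $\theta'-\kappa|\theta|$ is at least the convolution of $\theta_0'-\kappa|\theta_0|$. For $|p|<P$, the convolution gives weight at most $2e^{-2\beta(P'-P)}$ to the region beyond $P'$. We obtain

$$\frac i\hbar[H,A]\ge c'\,\Pi-\frac\Delta\hbar(1-\Pi)-Cg^2,\qquad c'=\frac\Delta\hbar\,\frac{1-\eta}{e^{\kappa P'}-1}. \tag{28}$$

It remains to treat the new absorber $\gamma g^2$, which does not commute with $A$. By (26), the position kernel of $\theta(p)$ at separation $x\neq0$ is at most $1/(2b\sinh(\pi|x|/2b))$ in magnitude. Also, $\ln g$ changes by at most $\pi|x|/4b$ over that separation. Thus $\tfrac12(g^2A+Ag^2)=g(A+B)g$, where the Schur test gives

$$\|B\|\le\int\frac{\cosh(\pi x/4b)-1}{2b\sinh(\pi|x|/2b)}\,dx=\frac{2\ln2}{\pi}<\frac12. \tag{29}$$

The new absorber therefore lowers $d\langle A\rangle/dt$ by at most $\tfrac32\gamma\langle g^2\rangle$. The two absorbers together remove probability $1-S$, and $C\ge\Delta/\hbar$. Integrating as in (10) gives $c'\int\langle\Pi\rangle\,dt\le\tfrac52+C/\gamma$, and (14) follows.

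# 9. Appendix C: Total dwell time

Cut off $h$ from above, and switch off $T$ for $|p|>\Lambda$. The resulting Hamiltonians converge to (16) in the strong resolvent sense as the cutoffs are removed. Their propagators, and continuous compactly supported functions of them, then converge strongly. It is therefore enough to prove (17) with the cutoffs in place, for states of bounded energy, up to a factor that tends to 1 as $\Lambda\to\infty$. We treat $p\ge0$; negative $p$ is handled in the same way from $-\Lambda$.

Beyond $\Lambda$ the two components of $\Psi$ stream in opposite directions without mixing. The total probability that ever enters through $p=\Lambda$ is at most 1, and so is the total that leaves. Write $\phi=|f|^{1/2}\Psi=(u,w)$, so that $\|\phi\|^2$ is the sum of the two fluxes. Then

$$\int\|\phi(\Lambda,t)\|^2dt\le2,\qquad n(p,t)\le\frac{\|\phi(p,t)\|^2}{F}. \tag{30}$$

By Plancherel's theorem it suffices to compare $\|\phi(p)\|$ with $\|\phi(\Lambda)\|$ at each energy $E\le W+\inf h$. At fixed energy, (4) becomes

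$$u'=-i(D_+u+Vw),\qquad w'=i(D_-w+V^\dagger u), \tag{31}$$

$$D_\pm=\frac{p^2/2M+h_\pm-E}{\hbar F_\pm},\qquad V=\frac{T_{+-}}{\hbar\sqrt{F_+F_-}}, \tag{32}$$

where subscripts label blocks of $\sigma$. Since $\|V\|\le\kappa/2$,

$$\frac{d}{dp}\|\phi\|^2=4\operatorname{Im}\langle u,Vw\rangle,\qquad \left|\frac{d}{dp}\|\phi\|^2\right|\le\kappa\|\phi\|^2. \tag{33}$$

Crossing the interval $0\le p\le p_0$ thus costs at most a factor $e^{\kappa p_0}$.

For $p\ge p_0$ we have $D_\pm\ge K/\hbar F_\pm$, where $K=p^2/2M-W\ge\Delta$. The operator

$$X=2\int_0^\infty e^{-sD_+}\,V\,e^{-sD_-}\,ds \tag{34}$$

solves $D_+X+XD_-=2V$. It depends on $p$ only through a scalar exponential in the integrand. Using $1/F_++1/F_-\ge2/\sqrt{F_+F_-}$, we find

$$\|X\|\le x,\qquad \|X'\|\le|x'|,\qquad x=\frac{\Delta}{2K}\le\frac12. \tag{35}$$

Now define $Q=\|\phi\|^2+2\operatorname{Re}\langle u,Xw\rangle$, which lies between $(1-x)\|\phi\|^2$ and $(1+x)\|\phi\|^2$. In its derivative, the terms containing $D_\pm$ cancel (33) exactly, leaving

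$$Q'=2\operatorname{Re}\langle u,X'w\rangle-2\operatorname{Im}\left[\langle u,XV^\dagger u\rangle+\langle w,V^\dagger Xw\rangle\right]. \tag{36}$$

Consequently $|Q'|/Q\le(|x'|+\kappa x)/(1-x)$. From $p_0$ to infinity, the first term integrates to $\ln2$. For the second, put $p_1=\sqrt{M\Delta}\le p_0$, so that

$$\frac{x}{1-x}=\frac{p_1^2}{p^2-p_0^2+p_1^2}\le\frac{p_1^2}{(p-p_0+p_1)^2}. \tag{37}$$

The right side integrates to $p_1$. One further factor of 2 converts $Q$ back to $\|\phi\|^2$, and for all $0\le p\le\Lambda$ we obtain

$$\|\phi(p)\|^2\le4\left[1+x(\Lambda)\right]e^{\kappa(p_0+p_1)}\,\|\phi(\Lambda)\|^2. \tag{38}$$

Combining this with (30) and letting $\Lambda\to\infty$ gives (17).

# References

1. H. J. Maris, *J. Low Temp. Phys.* **120**, 173 (2000).
2. W. Wei, Z. Xie, L. N. Cooper, G. M. Seidel and H. J. Maris, *J. Low Temp. Phys.* **178**, 78 (2015).
3. R. Jackiw, C. Rebbi and J. R. Schrieffer, *J. Low Temp. Phys.* **122**, 587 (2001).
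4. A. I. M. Rae and W. F. Vinen, *J. Low Temp. Phys.* **123**, 1 (2001).
5. B. Altschul and C. Rebbi, *Phys. Rev. A* **69**, 032111 (2004); cond-mat/0211096.
6. L. P. Pitaevskii, *Phys. Usp.* **50**, 107 (2007).
7. V. Elser, *J. Low Temp. Phys.* **123**, 7 (2001); cond-mat/0012311.
8. D. Mateo, M. Pi and M. Barranco, *Phys. Rev. B* **81**, 174510 (2010); arXiv:1004.4997.
9. A. Duspayev, A. Shah and G. Raithel, arXiv:2201.12388 (2022).
10. V. K. Bykhovskii, E. E. Nikitin and M. Ya. Ovchinnikova, *Sov. Phys. JETP* **20**, 500 (1965).
11. G. R. Allcock, *Ann. Phys. (N.Y.)* **53**, 286 (1969).
12. R. Lavine, *J. Funct. Anal.* **12**, 30 (1973).
13. R. Jackiw and C. Rebbi, *Phys. Rev. D* **13**, 3398 (1976).
14. M. S. Plesset, *Phys. Rev.* **41**, 278 (1932).
15. K. M. Schmidt and O. Yamada, math/9804091 (1998), and the work of Erdélyi cited there.
16. T. Kato, *J. Funct. Anal.* **96**, 117 (1991); see also I. Herbst and T. L. Kriete, arXiv:1804.05227.
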